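# Convergence of the Cluster Gutzwiller Method: Inhomogeneous Lattices, Excitations, and Time Evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cluster Gutzwiller method is analyzed rigorously for the repulsive Bose–Hubbard model, without a small coupling or an occupation cutoff. I prove that the self-consistent loop converges to the same solution from every positive starting point and in every update order, for arbitrary clusters on arbitrary inhomogeneous lattices. In a symmetry-breaking field $h$, clusters of radius $\ell$ reproduce local correlations and the moments of local spectra with an error $O(e^{-ch\ell})$. A variant without an external field converges to the exact order parameter throughout the phase diagram. The cluster time evolution after a quench also becomes exact as $h\ell\to\infty$.

---

The Gutzwiller approach [1] couples a single lattice site to the mean field of its neighbors, and cluster versions [2,3] restore the short-range correlations. Lühmann [4] proposed covering an inhomogeneous lattice with overlapping clusters and using them for ground states, local excitations, and dynamics. That work reports, without proof, that the loop converges and that the update order usually does not matter. It gives no error bound. Neither convergence nor accuracy is evident: overlapping clusters do not derive from one trial wave function, and a superfluid is sensitive to distant boundaries.

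For non-overlapping clusters, McIntosh *et al.* [2] observed numerically that all initial guesses of equal sign lead to one solution. For the single-site Gutzwiller functional, uniqueness of the minimizer up to symmetries was recently deduced from a monotonicity of the susceptibility [5]. The single-site dynamics is known to be accurate in high dimension [6]. General finite-size bounds are available for dynamics from product states and for ground states under a gap assumption [7], and ground states are controlled when the sites are weakly coupled [8]. To my knowledge, neither global convergence of the cluster loop nor its accuracy at arbitrary couplings has been proved.

Both are established below by means of a Lee–Yang property [9]. Its proof adapts the technique of stable polynomials [10] to unbounded occupations. Related ideas have recently given spectral gaps for spin systems [11]. The use of analyticity to carry exponential decay from strong to weak fields goes back to Penrose and Lebowitz [12].

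We consider a finite connected graph $\Lambda$ with at most $\nu$ neighbors per site and the Hamiltonian

$$
H=-\sum_{\langle xy\rangle}J_{xy}(a_x^\dagger a_y+a_y^\dagger a_x)+\sum_x\Big[\frac{U_x}{2}n_x(n_x-1)-\mu_xn_x-s_x(a_x+a_x^\dagger)\Big].\tag{1}
$$

The couplings are arbitrary within the bounds $0<J_{xy}\le\bar J$, $0<U_-\le U_x\le U_+$, and $|\mu_x|\le\bar\mu$. The lattice of interest has a uniform source $s_x=h$ with $0\le h\le1$, where $h=0$ is the usual model. Unless stated otherwise, the constants $C,c>0$ depend only on $\nu$, on these bounds, and on an upper bound $\bar s$ for the sources.

If $s\ge0$ and $s\ne0$, the Perron–Frobenius theorem gives a unique ground state $\psi$ with strictly positive Fock amplitudes. Its expectation values are denoted by $\langle\cdot\rangle$. A *monomial* of degree $k$ is a product of $k$ creation or annihilation operators.

In the cluster method, each target site $r$ has a mean field $\varphi_r$ and a connected cluster $S_r\ni r$. The set of outside neighbors of the cluster is $\partial S_r$. The cluster Hamiltonian is the restriction of Eq. (1) to $S_r$ with the sources

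$$
s_x=h+\sum_{y\in\partial S_r}J_{xy}\varphi_y .\tag{2}
$$

Its ground state defines $\Phi_r(\varphi)=\langle a_r\rangle$. The *loop* starts from strictly positive mean fields. Each step replaces $\varphi_r$ by $\Phi_r(\varphi)$ on some set of sites, and every site is updated infinitely often. This includes sequential and parallel updates, as well as overlapping and non-overlapping clusters.

Two properties of the ground states of Eq. (1) are needed.

**Lemma 1.** *If $0\le s_x\le\bar s$ and $s\neq 0$, then $\langle a_x\rangle\le C_0(1+\bar s^{1/3})$ with $C_0$ independent of $\bar s$. Moreover, $\langle e^{\theta n_x}\rangle\le C$ for a constant $\theta>0$.*

*Proof.* For large $N$, the $N$-particle component of $\psi$ obeys $N^2\|\psi_N\|\le C_\Lambda\sqrt N(\|\psi_{N-1}\|+\|\psi_{N+1}\|)$, with a constant that depends on $\Lambda$. It therefore decays faster than any exponential, and all expectation values below exist.

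A ground state satisfies $\langle X^\dagger[H,X]\rangle\ge0$. Choose $X=e^{\theta n/2}a$ on the site $x$, and put $\xi=s_x+\sum_yJ_{xy}a_y$. The term $-\xi^\dagger a$ of $H$ contributes $-(e^{\theta/2}-1)\langle a^\dagger e^{\theta n}a^2\xi^\dagger\rangle$, which is nonpositive because $\psi$ is positive. The other terms give

$$
\big\langle ne^{\theta(n-1)}[U_x(n-1)-\mu_x]\big\rangle\le\big\langle a^\dagger e^{\theta n}[1+n(1-e^{-\theta/2})]\,\xi\big\rangle .\tag{3}
$$

Set $\theta=0$ and take the site with the largest density $\bar n$. Then $U_-\bar n^2\le(U_++\bar\mu+\nu\bar J)\bar n+\bar s\sqrt{\bar n}$. Since $\langle a_x\rangle^2\le\bar n$, the first claim follows.

For $0<\theta\le1$, the function $f(n)=(1+\theta n)e^{\theta n}$ is increasing, so $f(n_x)n_y\le f(n_x)n_x+f(n_y)n_y$. By the Cauchy–Schwarz inequality, the right-hand side of Eq. (3) is at most $C\max_y\langle(1+n_y)f(n_y)\rangle$. Let $w=\max_y\langle n_y^2e^{\theta n_y}\rangle$. Using $(1+n)e^{\theta n}\le\theta n^2e^{\theta n}+C_\theta$, Eq. (3) at the maximizing site gives $w\le C\theta w+C'_\theta$. This bounds $w$ for small $\theta$. ∎

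Let $\mathbb H$ be the open right half of the complex plane.

**Lemma 2.** *For every monomial $O$ of degree $k\ge1$, the function $\langle O\rangle^{1/k}$ of the positive sources extends to a holomorphic map $g:\mathbb H^\Lambda\to\mathbb H$. The same holds in the remaining variables if some, but not all, sources are fixed at zero.*

*Proof.* We use the Bargmann representation $a_x^\dagger=z_x$, $a_x=\partial_x$. A polynomial is called stable if it has no zero in $\mathbb H^\Lambda$. Let $\mathcal S$ be the set of nonzero norm limits of stable polynomials. Norm convergence implies locally uniform convergence. By Hurwitz's theorem, every $f\in\mathcal S$ is therefore zero-free in $\mathbb H^\Lambda$. It also satisfies

$$
\operatorname{Re}(\partial_xf/f)\ge0\quad\text{on }\mathbb H^\Lambda ,\tag{4}
$$

as one sees for a stable polynomial by factorizing it in $z_x$.

The following three bounded operators map $\mathcal S$ into itself. By continuity, it suffices to check stable polynomials and to note that no element of $\mathcal S$ is annihilated.

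(i) Let $T=\gamma-J$, where $J$ is the hopping matrix and $\gamma>\nu\bar J$. Put $H_1=a^\dagger\!\cdot Ta-s\cdot(a+a^\dagger)$. Up to a scalar factor, $e^{-\epsilon H_1}$ acts as

$$
(W_1f)(z)=e^{u\cdot z}f(Mz+u),\qquad M=e^{-\epsilon T},\qquad u=\int_0^\epsilon e^{-tT}s\,dt .
$$

Since $\|M\|<1$, the operator $W_1$ is bounded and holomorphic in complex $s$. It is also injective. The entries of $e^{-tT}$ are positive, so $s\in\mathbb H^\Lambda$ implies $u\in\mathbb H^\Lambda$, and $f(Mz+u)$ is stable. The prefactor is the limit of the stable polynomials $\prod_x(1+u_xz_x/m)^m$. Their coefficients are dominated by those of $\prod_xe^{|u_x|z_x}$, so the convergence holds in norm.

(ii) The operator $H_2=H-H_1$ is diagonal and bounded below, and $W_2=e^{-\epsilon H_2}$ is injective. A factor $e^{bn_x}$ with real $b$ only rescales $z_x$. For $\alpha>0$, the polynomial $(\alpha+n_x)f=z_xf\,(\alpha/z_x+\partial_xf/f)$ is stable by Eq. (4). On polynomials, the remaining factor of $W_2$ is the limit

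$$
e^{-\epsilon U_xn_x^2/2}=\lim_{m\to\infty}\big[(1+n_x/\alpha)e^{-n_x/\alpha}\big]^m,\qquad\alpha^2=m/(\epsilon U_x).
$$

(iii) Let $N$ be the total particle number, $w\in\mathbb H$, and $\eta>0$. The operators $e^{-\eta N}(1+wa_x^\dagger)$ and $(1+wa_x)e^{-\eta N}$ preserve $\mathcal S$. Indeed, neither $1+wz_x$ nor $f+w\partial_xf=wf\,(1/w+\partial_xf/f)$ vanishes in $\mathbb H^\Lambda$.

Now put $W=(W_1W_2)^m$ with $\epsilon=\beta/m$. Let $Y_1(w_1),\dots,Y_k(w_k)$ be the operators (iii) that belong to the factors of $O$, counted from the right. Define $Z(s,w)$ as the value of the function $WY_k\cdots Y_1W1$ at $z=(1,\dots,1)$. Then $Z$ is holomorphic, affine in each $w_j$, and zero-free on $\mathbb H^\Lambda\times\mathbb H^k$.

Let $Z_j(s)$ be the coefficient of $w_1\cdots w_j$, and let $Z_0(s)$ be the constant term. All of them are positive for positive $s$. Divide $Z$ by $w_1\cdots w_{j-1}$, send these variables to infinity, and send $w_{j+1},\dots,w_k$ to zero. Hurwitz's theorem shows that $Z_{j-1}+w_jZ_j$ is zero-free, and likewise $Z_{j-1}$ and $Z_j$. Hence $\operatorname{Re}(Z_j/Z_{j-1})\ge0$. The product of principal roots $\prod_j(Z_j/Z_{j-1})^{1/k}$ is thus a holomorphic $k$th root of $Z_k/Z_0$ with nonnegative real part.

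For positive $s$, we take the limits $m\to\infty$, $\beta\to\infty$, and $\eta\to0$, in this order. The first is the Trotter formula. The second projects onto $\psi$, which overlaps both the vacuum and the coherent state at $z=(1,\dots,1)$. The third gives $Z_k/Z_0\to\langle O\rangle$.

Holomorphic functions with nonnegative real part that are bounded at one point form a normal family, and the positive sources are a set of uniqueness. By Vitali's theorem, each limit therefore exists on all of $\mathbb H^\Lambda$. The real part of the final limit is positive by the minimum principle. One further limit of the same kind sends selected sources to zero. ∎

We first apply these lemmas to the loop on an inhomogeneous lattice. For nonnegative vectors with the same support, we use Thompson's metric [13], $d(s,s')=\max_x|\log(s'_x/s_x)|$, where the maximum runs over the support. Lemma 2 implies the strict inequality

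$$
\big|\log\big(\langle a_r\rangle_{s'}/\langle a_r\rangle_s\big)\big|<d(s,s')\qquad(s\ne s').\tag{5}
$$

To prove it, let $\Delta=d(s,s')$ and $s_x(\lambda)=s_x\lambda^{\sigma_x}$, where $\sigma_x=\Delta^{-1}\log(s_x'/s_x)\in[-1,1]$. Then $f(\lambda)=\langle a_r\rangle_{s(\lambda)}$ maps $\mathbb H$ holomorphically into itself. The hyperbolic distance between two positive numbers is the modulus of their logarithmic ratio. The Schwarz–Pick lemma thus gives $|\log[f(e^\Delta)/f(1)]|\le\Delta$. Equality would force $f(\lambda)=f(1)\lambda^{\pm1}$, which contradicts the cube-root growth in Lemma 1.

The map (2) from mean fields to sources does not increase $d$. Consequently, Eq. (5) also holds for $\Phi_r$ as a function of $\varphi$, provided that the cluster has a nonzero source. This also avoids any assumption that $\Phi_r$ increases with each mean field.

For $h=0$, we assume that $S_r\ne\Lambda$ and that each isolated cluster has a nondegenerate ground state. The second condition excludes only a discrete set of values of the overall chemical potential. The linear response matrix $L_{ry}=\partial\Phi_r/\partial\varphi_y|_{\varphi=0}$ is then well defined.

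**Theorem 1.** *The loop converges to a solution $\varphi^*$ of $\varphi=\Phi(\varphi)$ that depends neither on the positive starting point nor on the update order. There is no strictly positive solution other than $\varphi^*$.*

*(a) For $h>0$, every sweep through the lattice multiplies $d(\varphi,\varphi^*)$ by at most $1-ch$. Here $c$ may depend on the largest starting value, but not on the lattice or the clusters.*

*(b) For $h=0$, one has $\varphi^*\neq0$ if and only if the spectral radius of $L$ exceeds one. The solution $\varphi^*$ is a continuous function of the couplings.*

*Proof.* Choose $\bar\varphi$ larger than all starting values and such that $C_0[1+(1+\nu\bar J\bar\varphi)^{1/3}]\le\bar\varphi$. By Lemma 1, the mean fields stay in $[0,\bar\varphi]$.

(a) As a function of the variables $\log\varphi_y$, the quantity $\log s_x$ has a gradient of $\ell^1$ norm at most $q=\nu\bar J\bar\varphi/(h+\nu\bar J\bar\varphi)\le1-ch$. By Eq. (5), $\Phi$ is a $q$-contraction of the complete metric space $((0,\bar\varphi]^\Lambda,d)$. It thus has a unique fixed point. No update increases the distance to this point, and after one sweep every component has gained the factor $q$.

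(b) Write $|\varphi|_r=\max_{y\in\partial S_r}\varphi_y$. The map $\Phi$ is continuous, and perturbation theory gives $\Phi_r(\varphi)=(L\varphi)_r+O(|\varphi|_r^2)$. By Eq. (5), $\Phi_r(\lambda\varphi)/\lambda$ decreases strictly with $\lambda>0$. Therefore

$$
0<\Phi_r(\varphi)<(L\varphi)_r\qquad\text{if }|\varphi|_r>0 .\tag{6}
$$

In particular, $L_{ry}>0$ exactly for $y\in\partial S_r$, and $\Phi_r(\varphi)/(L\varphi)_r\to1$ as $|\varphi|_r\to0$.

Since $L$ can be reducible, we must first determine where the solution is nonzero. Call a vector $v\ge0$ expanding if $Lv\ge(1+\epsilon)v$ for some $\epsilon>0$. Sums of expanding vectors are expanding, so there is one, $v$, with a largest support $\Lambda_+$. By the Perron–Frobenius theorem, $\Lambda_+$ is nonempty exactly if the spectral radius of $L$ exceeds one. If $\partial S_r$ meets $\Lambda_+$, then $v$ remains expanding when a small amount is added to $v_r$, so $r\in\Lambda_+$. Sites outside $\Lambda_+$ thus depend only on sites outside $\Lambda_+$.

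Define $p_r=\limsup\varphi_r$ along the loop for $r\notin\Lambda_+$, and $p_r=0$ otherwise. Suppose that $p_r>0$. Choose updates of $r$ whose outputs tend to $p_r$ and whose inputs converge to some $\tilde\varphi$. Then $\tilde\varphi\le p$ on $\partial S_r$, and Eq. (6) gives $p_r=\Phi_r(\tilde\varphi)<(Lp)_r$. Hence $p$ is expanding, which forces $p=0$. The same argument shows that every nonnegative solution vanishes outside $\Lambda_+$.

Next, choose $\delta>0$ such that $\Phi_r(\varphi)\ge(L\varphi)_r/(1+\epsilon)$ for $|\varphi|_r\le\delta$. For $\delta\le|\varphi|_r\le\bar\varphi$, the function $\Phi_r$ has a positive lower bound by compactness. For small $t>0$, the box

$$
Q=\{\varphi:\ tv_r\le\varphi_r\le\bar\varphi\ \text{ for all }r\}
$$

therefore contains the starting point and is invariant under all updates. Brouwer's theorem gives a solution $\varphi^*\in Q$. Its support is $\Lambda_+$, and by Eq. (5) it is the only solution with this support.

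Suppose that $\Lambda_+$ is nonempty, and let $\Delta=\max_{r\in\Lambda_+}\limsup|\log(\varphi_r/\varphi_r^*)|$. This number is finite. At a maximizing site, choose updates that realize $\Delta$ and whose inputs converge to some $\tilde\varphi$. Then $\tilde\varphi$ has support $\Lambda_+$, and

$$
d(\tilde\varphi,\varphi^*)\le\Delta=\big|\log[\Phi_r(\tilde\varphi)/\Phi_r(\varphi^*)]\big| .
$$

The strictness of Eq. (5) forces $\Delta=0$, so the loop converges.

Finally, $\epsilon$, $\delta$, and $t$ can be chosen uniformly under small changes of the couplings. The limits of the perturbed loops then lie in the same box $Q$. As the change tends to zero, each of their accumulation points is a solution in $Q$ and thus equals $\varphi^*$. ∎

Away from the excluded level crossings, no choice of clusters can therefore produce a jump of the order parameter or hysteresis. Theorem 1 proves the observation of Ref. [2] and makes the remark on the update order in Ref. [4] precise. The decrease of $\Phi_r(\lambda\varphi)/\lambda$ carries the single-site monotonicity of Ref. [5] over to arbitrary clusters and source patterns. It also justifies the one-iteration test used to locate phase boundaries in Ref. [3].

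We now turn to the accuracy of the solution.

**Theorem 2.** *Let $O$ be a monomial of degree $k$ supported on the set $X$. Consider two Hamiltonians of the form (1) with all sources in $[h,\bar s]$, where $0<h\le1$. If their graphs, couplings, and sources agree within distance $\ell$ of $X$, then*

$$
|\langle O\rangle_1-\langle O\rangle_2|\le C_k\,e^{-ch\ell}.\tag{7}
$$

*In particular, if $S_r$ contains all sites within distance $\ell$ of $r$, then $\varphi_r^*$ differs from the exact $\langle a_r\rangle$ by at most $Ce^{-ch\ell}$.*

*Proof.* The last statement follows from the first because Lemma 1 bounds $\varphi^*$ by a constant. To prove Eq. (7), replace $s_x$ by $s_x-h+\lambda$ in both systems. We first treat large real $\lambda$ and then continue analytically to $\lambda=h$.

*Strong field.* Put $\alpha_x=(\lambda/U_x)^{1/3}$, $\kappa_x=U_x\alpha_x^2$, and $b_x=a_x-\alpha_x$. Then

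$$
\frac{U_x}{2}(n_x-\alpha_x^2)^2+\kappa_xb_x^\dagger b_x=\frac{U_x}{2}n_x^2-\lambda(a_x+a_x^\dagger)+\text{const}.
$$

The left-hand side has expectation $\kappa_x/2$ in the coherent state annihilated by $b_x$. It also dominates $\kappa_xb_x^\dagger b_x$, so its second eigenvalue is at least $\kappa_x$. Let $G_x$ be this operator minus its lowest eigenvalue. Then $G_x$ has a positive zero mode $\Omega_x$ and a gap of at least $\kappa_x/2$, and $b_x^\dagger b_x\le G_x/\kappa_x+1/2$.

After subtracting a constant, $H=\sum_xG_x+\sum_eV_e$, where $e$ runs over sites and bonds. Each $V_e$ is a quadratic polynomial in $b$ and $b^\dagger$ with coefficients $O(\lambda^{1/3})$. With $\kappa=U_-^{1/3}\lambda^{2/3}\le\kappa_x$, this gives

$$
\pm V_e\le\eta\Big(\kappa+\sum_{x\in e}G_x\Big),\qquad\eta=C\lambda^{-1/3}.\tag{8}
$$

We now follow Yarotsky's expansion [8], which is repeated here because our systems are not translation invariant. Fix a time step $\tau=\sigma/\kappa$. For a set $I$ of sites and bonds that covers the sites $\bar I$, consider

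$$
\exp\Big[-\tau\Big(\sum_{x\in\bar I}G_x+\sum_{e\in I}\zeta_eV_e\Big)\Big].
$$

This operator is holomorphic in $\zeta$, since $V_e$ is infinitesimally bounded relative to $\sum_{x\in e}G_x$. By Eq. (8), its norm is at most $e^{\sigma|I|}$ for $|\zeta_e|\le\varrho=1/[(\nu+1)\eta]$.

Let $T_I$ be obtained by taking, in each variable, the difference between the values at $\zeta_e=1$ and $\zeta_e=0$. Cauchy's formula gives $\|T_I\|\le[e^\sigma/(\varrho-1)]^{|I|}$. By inclusion and exclusion,

$$
e^{-\tau H}=\sum_IT_I\prod_{x\notin\bar I}(P_x+Q_x),
$$

where $P_x=|\Omega_x\rangle\langle\Omega_x|$ and $Q_x=e^{-\tau G_x}-P_x$ has norm at most $e^{-\sigma/2}$. Given $\delta>0$, we choose first $\sigma$ and then $\lambda_0\ge2$ such that $\|Q_x\|\le\delta$ and $\|T_I\|\le\delta^{|I|}$ for $\lambda\ge\lambda_0$.

For a bounded operator $A$ on $X$, insert this expansion into

$$
\langle A\rangle=\lim_{m\to\infty}\frac{\langle\Omega|e^{-m\tau H}Ae^{-m\tau H}|\Omega\rangle}{\langle\Omega|e^{-2m\tau H}|\Omega\rangle},\qquad\Omega=\bigotimes_x\Omega_x .
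$$

Call the elements of $I$ and the factors $Q_x$ in each time slice defects. Two defects touch if they share a site and lie in the same or in consecutive slices. Each defect touches a bounded number of others. Because $P_x$ has rank one, every term factorizes over the connected sets of defects, called polymers. A polymer with $j$ defects has a weight of modulus at most $\delta^j$.

In the numerator, collect the polymers that touch $X$ in the two slices next to $A$ into one set $\Gamma$. Its weight obeys $|w_A(\Gamma)|\le\|A\|\delta^{|\Gamma|}$, and the number of such sets of size $j$ is at most $C^{|X|+j}$. The quotient becomes $\sum_\Gamma w_A(\Gamma)\,\Xi_\Gamma/\Xi$. Here $\Xi$ is the polymer partition function, and $\Xi_\Gamma$ omits the polymers touching $\Gamma$ or $A$.

For small $\delta$, the Kotecký–Preiss theorem [14] applies. It writes $\log\Xi$ as an absolutely convergent sum over connected families of polymers, in which each term depends only on the weights of its family. It also states that the moduli of the terms touching a given defect, multiplied by $e^{2j}$ for a family of total size $j$, have a bounded sum. Hence $|\Xi_\Gamma/\Xi|\le e^{C(|\Gamma|+|X|)}$.

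The sets $\Gamma$ with $|\Gamma|\ge\ell/2$ therefore contribute at most $C^{|X|}\|A\|e^{-\ell}$ if $\delta$ is small enough. For smaller $\Gamma$, the weight $w_A(\Gamma)$ and all attached families of size below $\ell/2$ coincide in the two systems. The two values of $\log(\Xi_\Gamma/\Xi)$ then differ by at most $C(|\Gamma|+|X|)e^{-\ell}$. Summing over $\Gamma$ gives

$$
|\langle A\rangle_1-\langle A\rangle_2|\le C^{|X|}\|A\|e^{-\ell}.
$$

We apply this to $A=O\,\mathbb 1(N_X\le K)$, where $N_X$ counts the particles in $X$. The norm of $A$ is at most $(K+k)^{k/2}$. For $\lambda\in[\lambda_0,2\lambda_0]$, Lemma 1 and Hölder's inequality bound $|\langle O-A\rangle|$ by $C_ke^{-\theta K/2k}$. The choice $K=2k\ell/\theta$ yields

$$
|\langle O\rangle_1-\langle O\rangle_2|\le C_ke^{-\ell/2},\qquad\lambda\in[\lambda_0,2\lambda_0].\tag{9}
$$

*Continuation to weak field.* Let $g_1(\lambda)$ and $g_2(\lambda)$ be the functions of Lemma 2 for the two systems, and put

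$$
F=\frac{g_1^k-g_2^k}{(1+g_1)^k(1+g_2)^k}.
$$

Since $\operatorname{Re}g_i>0$, the function $F$ is holomorphic in $\mathbb H$ with $|F|\le2$. On the segment $[\lambda_0,2\lambda_0]$, it obeys the bound (9). The two-constants theorem gives

$$
|F(h)|\le2\,(C_ke^{-\ell/2})^{\omega(h)},
$$

where $\omega$ is the harmonic measure of the segment in the slit half-plane. The function $\omega$ is positive and harmonic, and it vanishes on the imaginary axis. Hopf's lemma thus gives $\omega(h)\ge ch$ for $0<h\le1$. At $\lambda=h$, the denominator of $F$ is bounded by Lemma 1, and Eq. (7) follows. ∎

A radius of order $h^{-1}\log(1/\epsilon)$ thus suffices for an accuracy $\epsilon$. This holds for lattices of any size, in any phase, and for any bounded disorder.

The external field can be removed. Consider the homogeneous model on $\mathbb Z^D$. By Theorem 2, $\langle a_0\rangle$ has an infinite-volume limit $m(h)$ for $h>0$, which may be computed on tori. The ground-state energy is concave in $h$, so $m(h)$ is nondecreasing. Its limit $m_*=m(0^+)$ is Bogoliubov's quasi-average, that is, the exact spontaneous order parameter.

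Take a cube of radius $\ell$ with a single mean field $\varphi$, and replace $h$ in Eq. (2) by $\varphi/\sqrt\ell$. All sources are now generated by $\varphi$, so the scheme respects the $U(1)$ symmetry. Let $\Phi^{(\ell)}(\varphi)$ be the resulting value of $\langle a_0\rangle$.

**Corollary.** *The equation $\varphi=\Phi^{(\ell)}(\varphi)$ has at most one positive solution $\varphi_\ell$. Set $\varphi_\ell=0$ if there is none. Then $\varphi_\ell\to m_*$ as $\ell\to\infty$, for all $J,U>0$, all $\mu$, and every dimension.*

*Proof.* The ratio $\Phi^{(\ell)}(\varphi)/\varphi$ is continuous and, by Eq. (5), strictly decreasing. By Lemma 1, it tends to zero as $\varphi\to\infty$. For fixed $\varphi>0$, Theorem 2 gives

$$
\Phi^{(\ell)}(\varphi)=m(\varphi/\sqrt\ell)+O(e^{-c\varphi\sqrt\ell})\to m_* .
$$

For large $\ell$, the ratio therefore exceeds one at any fixed $\varphi<m_*$ and is below one at any fixed $\varphi>m_*$. ∎

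Theorem 2 also controls the local excitations. The spectrum for adding a particle at $r$ is $\sum_j|\langle j|a_r^\dagger|0\rangle|^2\,\delta(E-E_j+E_0)$, where $|j\rangle$ are the eigenstates with energies $E_j$. Its $p$th moment is

$$
\big\langle a_r\,[H,[H,\dots[H,a_r^\dagger]\dots]]\big\rangle
$$

with $p$ commutators. This is a sum of a bounded number of monomials within distance $p$ of $r$. For a cluster of radius $\ell>p$, the sum is the same as for the whole lattice. Each moment of the self-consistent cluster spectrum is therefore exact up to $C_pe^{-ch\ell}$. The same holds for hole and density spectra.

Finally, we consider the cluster time evolution on $\Lambda\subset\mathbb Z^D$. The clusters start in their self-consistent ground states at a field $h>0$. At time zero, the couplings are changed to any other values within the same bounds, and the field may be switched off. As in Ref. [4], each cluster is propagated exactly for a step $\Delta t$ with frozen mean fields, which are then updated. The mean fields may now be complex, and the source term reads $-s_xa_x^\dagger-s_x^*a_x$.

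**Theorem 3.** *Suppose that every $S_r$ contains all sites within distance $\ell$ of $r$. Let $A$ be a fixed bounded operator or monomial on the target site. At any fixed time $t$, the difference between the cluster value and the exact value of $\langle A\rangle$ tends to zero as $h\ell\to\infty$. The convergence is uniform in $\Lambda$, the target site, the couplings, and $\Delta t$.*

*Proof.* All states remain in the domain of every power of $N$, because $H^p$ and $N^{2p}$ have the same domain. Let $\bar n(t)$ be the largest density in any cluster up to time $t$. The mean fields satisfy $|\varphi_y|^2\le\bar n$, so $|d\langle n_x\rangle/dt|\le C(1+\bar n)$. By Gronwall's lemma, they are bounded on $[0,t]$. The equation of motion and Young's inequality then give

$$
\frac{d}{dt}\langle(1+n_x)^p\rangle\le C_p\max_y\langle(1+n_y)^p\rangle .
$$

Together with Lemma 1, this bounds all occupation moments on $[0,t]$, both in the clusters and in the full lattice. It thus suffices to treat bounded $A$.

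We combine an occupation cutoff with a Lieb–Robinson bound, as is done in Ref. [15]. Let $B$ be the ball of radius $R<\ell-1$ around the target site. Let $\tilde H$ be the post-quench Hamiltonian on $B$, with $a_x$ replaced by $a_x\mathbb 1(n_x\le\sqrt R)$ in the hopping and source terms. Put $\tilde A(u)=e^{iu\tilde H}Ae^{-iu\tilde H}$. For either the cluster state or the lattice state $\psi_u$, with its respective Hamiltonian $H$,

$$
\frac{d}{du}\langle\psi_u|\tilde A(t-u)|\psi_u\rangle=i\langle\psi_u|[H-\tilde H,\tilde A(t-u)]|\psi_u\rangle .
$$

There are three kinds of terms in $H-\tilde H$. Those supported outside $B$, including all mean-field terms, commute with $\tilde A$. Next, there are $O(R^D)$ differences between full and truncated terms that touch $B$. By the moment bounds, each of them maps $\psi_u$ to a vector of norm $O(R^{-p})$ for every $p$.

The remaining terms are the truncated bonds that leave $B$. For bond terms of norm at most $g$ and arbitrary on-site terms, the Lieb–Robinson bound [16] reads

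$$
\|[\tilde A(u),Y]\|\le C\|A\|\,\|Y\|\,e^{Cgu-R}
$$

for a bond operator $Y$ at distance $R$. Here $g=O(\sqrt R)$, so these terms are also $O(R^{-p})$. Both expectation values at time $t$ therefore equal $\operatorname{tr}[\rho_B\tilde A(t)]+O(R^{-p})$, where $\rho_B$ is the respective initial reduced state.

It remains to show, for fixed $R$, that the two states $\rho_B$ approach each other in trace norm as $h\ell\to\infty$. Suppose that they do not. There are finitely many shapes of $B$, and the moment bounds make the reduced states precompact. Along a subsequence, they thus converge to two different limits.

By Lemma 1 and Theorem 2, these limits have a finite exponential moment of $N_B$ and agree on all monomials. The exponential moment makes the characteristic function $\langle\exp\sum_x(w_xa_x^\dagger-w_x^*a_x)\rangle$ equal to its Taylor series. The two limits therefore have the same characteristic function and coincide, which is a contradiction. Letting first $h\ell\to\infty$ and then $R\to\infty$ proves the theorem. ∎

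To conclude, the cluster Gutzwiller loop has a single limit for all positive initial data. In any nonzero field, its ground-state correlations and spectral moments converge exponentially with the cluster radius, and its quench dynamics converges as well. The results concern zero temperature, positive hopping, and nonnegative initial mean fields, so vortex solutions are not covered. The constants are not optimized and do not give practical error bars for small clusters. Convergence to the exact order parameter at $h=0$ has been shown for the modified scheme of the Corollary. For the scheme with boundary mean fields only, it is not settled here.

---

[1] D. S. Rokhsar and B. G. Kotliar, Phys. Rev. B **44**, 10328 (1991); W. Krauth, M. Caffarel, and J.-P. Bouchaud, Phys. Rev. B **45**, 3137 (1992).

[2] T. McIntosh, P. Pisarski, R. J. Gooding, and E. Zaremba, Phys. Rev. A **86**, 013623 (2012).

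[3] D.-S. Lühmann, Phys. Rev. A **87**, 043619 (2013).

[4] D.-S. Lühmann, arXiv:1608.02905.

[5] *On the Gutzwiller mean-field functional for the Bose–Hubbard model I: ground states*, arXiv:2612.31448.

[6] S. Farhat, D. Périce, and S. Petrat, arXiv:2501.05304.

[7] Z. Wang, M. Foss-Feig, and K. R. A. Hazzard, arXiv:2009.12032.

[8] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[9] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[10] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981); J. Borcea and P. Brändén, Commun. Pure Appl. Math. **62**, 1595 (2009).

[11] C. Rayudu and J. Takahashi, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu, and B. Wong, arXiv:2607.14401; D. Wei, arXiv:2609.26802.

[12] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974); see also J. Fröhlich and P.-F. Rodriguez, arXiv:1205.6643.

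[13] A. C. Thompson, Proc. Amer. Math. Soc. **14**, 438 (1963). For fixed points obtained from holomorphic contraction, see C. J. Earle and R. S. Hamilton, Proc. Sympos. Pure Math. **16**, 61 (1970).

[14] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[15] T. Kuwahara, T. V. Vu, and K. Saito, arXiv:2206.14736.

[16] B. Nachtergaele, H. Raz, B. Schlein, and R. Sims, Commun. Math. Phys. **286**, 1073 (2009).
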